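# A short proof that confluence of binary length-reducing cycle rewriting is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell proved in 2026 that confluence of finite, nonerasing, length-reducing cycle-rewriting systems over $\{0,1\}$ is $\Pi^0_1$-complete. We prove this by a direct reduction from the halting problem, using four rule schemes and two short lemmas. The same proof covers every alphabet with at least two letters. Small variations answer two of Campbell's questions: the problem remains $\Pi^0_1$-complete for rules of bounded length over a variable alphabet, and for a fixed number of binary rules.

## 1. Introduction

A *cycle* $[w]$ is a word $w$ over a finite alphabet $\Omega$, taken up to rotation. A word $u$ *occurs* in a cycle if the cycle equals $[uz]$ for some word $z$. In particular, an occurrence never uses a position twice.

A *system* is a finite set of rules $\ell\to r$, and its steps are $[\ell z]\to[rz]$. It is *length-reducing* if $|\ell|>|r|$ for every rule, and *nonerasing* if no $r$ is empty. A length-reducing system terminates, so it is confluent exactly when every cycle has a unique normal form.

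**Theorem 1** (Campbell [3]). *Fix a finite alphabet $\Omega\supseteq\{0,1\}$. Confluence of nonerasing length-reducing cycle-rewriting systems over $\Omega$ is $\Pi^0_1$-complete. Hence it is undecidable, and its complement is $\Sigma^0_1$-complete.*

**Previous work.** For length-reducing systems on strings, confluence is decidable in polynomial time [2], although confluence on a given congruence class is undecidable [7]. For terminating hypergraph rewriting, confluence is undecidable [8]. For length-reducing systems on cycles over one letter, it is decidable [3].

The only earlier proof of Theorem 1 that I know is Campbell's. It first compiles a two-counter program into a shrinking verifier, whose input supplies exactly calculated fuel for every head movement. It then embeds the verifier in a weighted cycle system and analyses that system on all cycles. Finally it applies a confluence-preserving binary compiler, which requires a classification of malformed cycles. Larger alphabets need one more reduction.

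**What is new.** Section 2 proves Theorem 1 without these stages. Its only external ingredient is the halting problem. There are two ideas.

1. *Run the machine backwards.* A queue machine that logs its steps has growing configurations, so undoing a step reduces length. The cycles that reduce to the initial configuration are then exactly the reachable configurations. No fuel or input validation is needed.
2. *Allow only two outcomes.* Two catch-all rule schemes ensure that a reducible cycle can end only at the initial configuration or at one error cycle. We never have to follow a derivation from a malformed cycle: it cannot reach the first outcome, so it reaches the second.

Section 3, which is not needed for Theorem 1, settles two problems left open in [3].

**Credit.** The universality of queues goes back to Post [9], and reversibility by logging to Lecerf [5] and Bennett [1]. Padding a simulation with dummy letters is a familiar device in length-reducing string rewriting; compare [6, 7]. Campbell also uses an error normal form.

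## 2. Proof of Theorem 1

The syntactic conditions on a system are decidable, and the descendants of a cycle form a finite computable set. We can therefore search for a cycle with two normal forms, so confluence is in $\Pi^0_1$. It remains to prove hardness.

### Queue machines

A *queue machine* has a finite alphabet $A$, a disjoint finite set of states including two distinct states $s$ and $h$, and finitely many instructions
$$i=(q,x,y,p),\qquad q,p\text{ states},\quad x\in A\cup\{\varepsilon\},\quad y\in A^*.$$
A *configuration* is a word $zq$, where $z\in A^*$ is the queue, with its front on the left, and $q$ is the state. Instruction $i$ takes $xzq$ to $zyp$. Nondeterminism is allowed. The machine starts in the configuration $s$, with empty queue, and *halts* if some run reaches state $h$.

It is a textbook fact that queue machines simulate Turing machines [4, Miscellaneous Exercise 99], so their halting problem is $\Sigma^0_1$-complete. To recall why, write a Turing machine configuration between end markers, with the state just before the scanned cell. A move changes only the state and its two neighbours, inserting a blank at an end marker when necessary. With a three-letter buffer in its finite control, a queue machine can thus remove one configuration from the front of its queue while appending the next. Let it first write the initial configuration, and enter $h$ when it sees the halting state.

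Given a queue machine, we construct a system that is confluent if and only if the machine does not halt.

### Keeping a log

Add two new *dummy* letters to $A$. For every state $q$ and dummy $d$, add the *discard* instruction $(q,d,\varepsilon,q)$. Give every instruction $i=(q,x,y,p)$, old or new, a nonempty *log word* $t_i$ of dummies, such that the words
$$v_i=y\,t_i\,p$$
are pairwise distinct and have a common length $k\ge3$. For example, take $k$ large and let $t_i$ end with a fixed-width binary serial number of $i$, using the two dummies as digits.

A *logged step* performs an instruction and appends its log word:
$$xzq\ \vdash\ zv_i .$$
Let $T$ be the set of configurations reachable from $s$ by zero or more logged steps.

Deleting the dummies and the discard steps turns a logged run into a run of the original machine. Conversely, every original run lifts to a logged run: before reading a letter, discard the finitely many dummies in front of it. Hence

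> the machine halts if and only if some $c\in T$ ends in $h$.

### The rules

Number the states and letters, dummies included, as $1,\dots,m-2$. Encode the $j$th by the block $0^j10^{m-1-j}$ of length $m$. From now on we identify words of states and letters with their encodings, and measure lengths in $\Omega^*$. A configuration then begins and ends with $0$ and does not contain $11$. Put
$$n=km,\qquad M=1111,\qquad E=11111 .$$

The system consists of the following rules, where $z$ ranges over $\Omega^*$:
$$
\begin{array}{lrcll}
(1)\quad & v_i\,M&\to& q\,M\,x\quad & \text{for each instruction } i=(q,x,y,p),\\
(2) & z\,M&\to& E & \text{if } |z|=n \text{ and } z \text{ is none of the } v_i,\\
(3) & 11\,z\,11&\to& E & \text{if } 2\le |z|<n \text{ and } z\ne s,\\
(4) & h\,M&\to& E. &
\end{array}
$$
It is finite, nonerasing and computable from the machine. It is length-reducing because $|qx|\le 2m<n=|v_i|$ and every left side has length at least $6$.

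### Verification

**Lemma 2.** *Every normal form of a reducible cycle is $[sM]$ or $[E]$.*

*Proof.* Such a normal form contains the right side of a rule. It therefore contains $M$ and can be written $[zM]$.

If $|z|\ge n$, then (1) or (2) would apply to the last $n$ letters of $z$ followed by $M$. If $2\le|z|<n$ and $z\ne s$, then (3) would apply, since $[zM]=[11z11]$. So $z=s$ or $|z|\le1$. In the latter case the cycle has length at most $5$. The only right side that fits in it is $E$, so it is $[E]$. ∎

Let $\mathcal C=\{[cM]:c\in T\}$.

**Lemma 3.**

(a) *The word $E$ occurs in no cycle of $\mathcal C$.*

(b) *No step enters $\mathcal C$ from outside.*

(c) *Every cycle of $\mathcal C$ reduces to $[sM]$, which is irreducible.*

(d) *Some step leaves $\mathcal C$ if and only if the machine halts.*

*Proof.* Let $c\in T$. Every occurrence of $11$ in $[cM]$ lies inside the displayed $M$. This gives (a). It also shows that $M$ occurs exactly once, so that
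$$[cM]=[uMu'z]\quad\text{implies}\quad c=u'zu. \tag{$*$}$$

By (a), a step $D\to[cM]$ must use a rule (1). Thus $D=[v_iMz]$ and $[cM]=[qMxz]$ for some instruction $i=(q,x,y,p)$ and some word $z$. By $(*)$ we have $c=xzq$, and this factorization respects the blocks because they all have length $m$. Hence $c\vdash zv_i$, and $D=[zv_iM]\in\mathcal C$. This proves (b).

Now we list the steps from $[cM]$. Either $c=s$, or $c=zv_i$ arises by a logged step from some $xzq\in T$.

- *Rules (1) and (2).* If $c=s$, the cycle is too short for them. If $c=zv_i$, then by $(*)$ the only one that applies is $v_iM\to qMx$, because the words $v_i$ are distinct and all have length $n$. It yields $[xzqM]\in\mathcal C$, undoing the logged step.
- *Rule (3).* In an occurrence of $11w11$ with $w$ nonempty, the two copies of $11$ must be the two halves of $M$, and so $w=c$. But $c=s$ or $|c|\ge n$. Hence (3) never applies.
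- *Rule (4).* By $(*)$, it applies exactly when $c$ ends in $h$. By (a), its result is outside $\mathcal C$.

Since $s\ne h$, this list proves (c) and (d). ∎

Suppose the machine halts. By (d), there is a step $C\to D$ with $C\in\mathcal C$ and $D\notin\mathcal C$. By (c), $C$ has the normal form $[sM]\in\mathcal C$, and by (b), $D$ cannot reach it. So the system is not confluent.

Suppose the machine does not halt. By (b) and (d), no step enters or leaves $\mathcal C$. We have $[sM]\in\mathcal C$ and $[E]\notin\mathcal C$. By Lemma 2, a reducible cycle therefore has the unique normal form $[sM]$ if it lies in $\mathcal C$, and the unique normal form $[E]$ otherwise. An irreducible cycle is its own unique normal form. So the system is confluent.

This proves Theorem 1. ∎

## 3. Two by-products

Campbell [3, concluding section] asks whether confluence of length-reducing cycle systems remains undecidable with a fixed bound on rule length, and whether it does so with a fixed number of binary rules. Both answers are yes. Membership in $\Pi^0_1$ follows as before, so we prove only hardness.

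### Bounded rule length

Here the alphabet must vary, since otherwise there are only finitely many systems. Campbell obtained the bounds below for weight-decreasing systems. We obtain them for length-reducing ones.

**Theorem 4.** *With the alphabet part of the input, confluence is $\Pi^0_1$-complete for nonerasing length-reducing cycle systems whose left sides have length at most $5$ and whose right sides have length at most $4$.*

*Proof.* By splitting instructions, assume that each appends at most one letter. Instead of two dummies, use a dummy $\diamond$ and a further dummy $d_i$ for each original instruction $i=(q,x,y,p)$. Give $i$ the log word $d_i^{\,2-|y|}$, and give each discard instruction $(q,d,\varepsilon,q)$ the log word $d\diamond$. The words $v_i$ are then distinct and have length $3$.

Omit the binary encoding. Let $\Omega$ consist of the states, the queue letters and two new letters $\#$ and $E$. Put $M=\#\#$ and $n=3$. Keep (1), (2) and (4), and replace (3) by
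$$\#z\#\to E\quad(1\le|z|\le2,\ z\ne s),\qquad\qquad Ea\to E\quad(a\in\Omega).$$
All rules have the required shape.

Lemma 2 still holds. An irreducible cycle containing $E$ must be $[E]$. An irreducible cycle containing $qMx$ is $[zM]$ with $z$ nonempty, which forces $z=s$. Lemma 3 has the same proof, the halves of $M$ now being single letters, and $Ea\to E$ never applies in $\mathcal C$. The conclusion follows as before. ∎

### A fixed number of rules

It is enough to vary the left side of one rule.

**Theorem 5.** *There are a fixed nonerasing length-reducing system $R$ over $\{0,1\}$ and a computable sequence of binary words $w_j$, each of length at least $6$, such that*
$$\{\,j: R\cup\{w_j\to11111\}\text{ is confluent}\,\}$$
*is $\Pi^0_1$-complete.*

*Proof.* In Section 2, replace (4) by $hMu\to E$, where $u$ is a word of queue letters, dummies allowed. By $(*)$, this rule applies to $[cM]\in\mathcal C$ exactly when $c$ has state $h$ and its queue begins with $u$. The same proof shows that the system is nonconfluent exactly when $T$ contains such a $c$. Rules (1)–(3) do not depend on $u$. We take $R$ to be these rules for the following fixed machine.

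Let $K\subseteq\mathbb N$ be $\Sigma^0_1$-complete. Start with a queue machine that guesses $j$, simulates a Turing machine accepting $K$ while keeping a copy $a^j$ of the input, and on acceptance deletes everything else and stops in a state $f$. Its reachable configurations with state $f$ are exactly the $a^jf$ with $j\in K$. Add a new letter $b$, new states $h,p,r$, and the instructions
$$(f,\varepsilon,bb,h),\quad (h,a,\varepsilon,p),\quad (p,a,a,p),\quad (p,b,b,r),\quad (r,b,b,h).$$
Ignoring dummies, the first instruction produces the queue $a^jbb$. Each later *round*, from $h$ through $p$ and $r$ back to $h$, deletes one $a$ and moves the other letters once around the queue.

In a logged run, let $g_e$ be the word of dummies between the two $b$'s after $e$ rounds. Then $g_0$ is empty. The word $g_{e+1}$ consists of the log word of $(p,b,b,r)$ followed by the log words of $(r,d,\varepsilon,r)$, as $d$ runs through the letters of $g_e$. So $g_e$ depends only on $e$, is computable, and grows strictly in length with $e$.

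In state $h$, a $b$ can be at the front of the queue only when all the $a$'s are gone. If the guess was $j$, this happens after exactly $j$ rounds, and discarding the leading dummies then brings $bg_jb$ to the front. The words $g_e$ are distinct and contain no $b$. Hence $T$ contains a configuration with state $h$ and queue beginning with $bg_jb$ if and only if $j\in K$. Take $w_j=hM\,bg_jb$. ∎
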